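\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill$\square$\medskip}
\newcommand{\ov}{\overline}
\newcommand{\db}{\ov{\partial}}
\newcommand{\ba}{\ov{\alpha}}
\newcommand{\bb}{\ov{\beta}}
\newcommand{\bg}{\ov{\gamma}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}

\title{A sharp Lichnerowicz inequality in\\ Cauchy-Riemann geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc abstract}. We prove an integral formula for the Kohn Laplacian on the canonical bundle of a closed embeddable pseudohermitian manifold of any dimension $2n+1$. The only curvature in it is the Tanaka-Webster scalar curvature $R$, and no spin structure or condition on the torsion is needed. We deduce that the positive eigenvalues are at least $\min R/(n+1)$. This bound is sharp, and equality forces the torsion to vanish. Through Toeplitz operators we then obtain a sharp bound for $R$ in terms of any unitary matrix function of nonzero index, with a rigidity statement. In dimension three this gives a curvature obstruction to embeddability, and a short proof of the non-negativity of the p-mass.

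\bigskip
\centerline{\bf AMS subject classification: 32V20, 32W10, 32V30, 58J20, 53C21}

\begin{center}
{\Large Table of Contents}

\medskip
\begin{tabular}{l}
1. Introduction and statement of the results\\
2. The canonical bundle and an integral formula\\
3. Proof of Theorem \ref{t:main}\\
4. Some examples\\
5. Proof of Theorem \ref{t:ind} and of its corollaries\\
6. Appendix: useful facts on strictly pseudoconvex manifolds
\end{tabular}
\end{center}

\section{Introduction and statement of the results}

In 1963 A.~Lichnerowicz \cite{Li} used the formula $D^2=\nabla^*\nabla+\frac14S_g$ for the Dirac operator to obstruct metrics of positive scalar curvature $S_g$. Its strength is that no other part of the curvature appears. It lies behind Friedrich's sharp eigenvalue estimate \cite{F} and Witten's proof of the positive mass theorem \cite{W}. Together with index theory, it gives the results of Gromov-Lawson, Gromov and Llarull \cite{GL}, \cite{G}, \cite{Ll}, which say that a spin manifold with $S_g\ge1$ cannot be large.

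On a pseudohermitian manifold, the corresponding formulas contain a derivative along the Reeb field, and this term has no sign. In their positive mass theorem in dimension three, J.-H.~Cheng, A.~Malchiodi and P.~Yang \cite{CMY} converted it into the CR Paneitz operator $P$. On a closed manifold their formula reads
\begin{equation}\label{eq:cmy}
4\int_M|\beta_{,\ov11}|^2=2\int_M R|\beta_{,\ov1}|^2+2\int_M|\beta_{,\ov1\ov1}|^2+\frac12\int_M\ov\beta P\beta
\end{equation}
for every complex function $\beta$. Y.~Takeuchi \cite{T} later proved that $P\ge0$ when $M$ is embeddable.

In higher dimensions the Bochner formula for functions involves the Ricci tensor, and leads to the estimate of S.-Y.~Li, D.~N.~Son and X.~Wang \cite{LSW}. One cannot replace the Ricci tensor there by its trace, see Subsection \ref{ss:circle}. On spin CR manifolds, Dirac operators were used by Cheng and Chiu \cite{CC} for the mass in dimension five, by Cheng, Chiu and Kao \cite{CCK} for a Reilly-type inequality, and by Habib and Leitner \cite{HL} for eigenvalue estimates.

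\medskip
Here we find a counterpart of \eqref{eq:cmy} which holds in every dimension, involves only the scalar curvature, and needs no spin structure. The point is to replace functions by sections of the canonical bundle.

Let $(M,J,\theta)$ be a closed, connected, strictly pseudoconvex pseudohermitian manifold of dimension $2n+1$. We write $R$ for its Tanaka-Webster scalar curvature and $d\mu=\theta\wedge(d\theta)^n/n!$. Recall that $M$ is automatically embeddable if $n\ge2$, see \cite{B1}. Let $K$ be the bundle of $(n+1,0)$-forms, and let $\HH$ be the space of its square integrable CR sections. The covariant derivative of a section $F$ along the contact bundle $\xi$ has a $(0,1)$ part $\db_bF$ and a $(1,0)$ part $\nabla'F$. We set $\Box_K=\db_b^*\db_b$, so that $\ker\Box_K=\HH$.

\begin{thm}\label{t:main}
Suppose $M$ is embeddable. Then every smooth section $F$ of $K$ orthogonal to $\HH$ satisfies
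\begin{equation}\label{eq:main}
(n+1)\int_M|\db_bF|^2d\mu\ \ge\ \int_M\left(R|F|^2+|\nabla'F|^2\right)d\mu .
\end{equation}
If moreover $R>0$, then
\begin{description}
\item[(a)] every positive eigenvalue of $\Box_K$ is at least $\min_MR/(n+1)$;
\item[(b)] if this number is an eigenvalue, $R$ is constant and the torsion vanishes. For $n=1$, $M$ is then the standard sphere, up to a constant factor in $\theta$.
\end{description}
\end{thm}

The constant is attained on the standard sphere for every $n$. When $n=1$, the operator $\Box_K$ has the same positive spectrum as $\db_b^*\db_b$ on functions. In that case (a) is the estimate of Chanillo, Chiu and Yang \cite{CCY} combined with \cite{T}, and (b) is due to Case and Yang \cite{CY}. For $n\ge2$ there are further limiting manifolds, see Subsection \ref{ss:circle}. We do not classify them.

We prove the theorem in Section \ref{s:pf}, from the exact formula in Proposition \ref{p:formula}. To control the Reeb derivative, we extend the horizontal part of $F$ to an $(n,0)$-form $a$ on a K\"ahler manifold bounded by $M$. Orthogonality to $\HH$ allows us to make $da$ primitive and of type $(n,1)$. The Hodge-Riemann relations then give the required sign. The idea of extracting a sign from a complex filling goes back, for the Paneitz operator, to \cite{T}.

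\medskip
Our second result is an analogue of Gromov's K-area inequality \cite{G}, with the optimal constant. For a smooth map $U:M\to U(N)$ define
$$
|\db_bU|^2=\max_{v\in\C^N,\ |v|=1}\ \sum_\alpha|(Z_{\ba}U)v|^2;\qquad
I(U)=\int_M{\rm ch}(U)\wedge{\rm ch}(K)\wedge{\rm Td}(T^{1,0}M).
$$
Here $(Z_\alpha)$ is a unitary frame of $T^{1,0}M$ and ${\rm ch}(U)$ is the odd Chern character. The number $I(U)$ is a homotopy invariant.

\begin{thm}\label{t:ind}
Suppose $M$ is embeddable and $I(U)\neq0$. Then one of the following holds:
\begin{description}
\item[(a)] $R<(n+1)|\db_bU|^2$ at some point;
\item[(b)] $R=(n+1)|\db_bU|^2$ everywhere, the torsion vanishes, and the Ricci tensor is positive and parallel along $\xi$. For $n=1$, $M$ is then the standard sphere, up to a constant factor in $\theta$.
\end{description}
\end{thm}

The constant does not depend on $N$, and case (b) occurs in every dimension. As in \cite{VW} and \cite{Ll}, an index theorem provides a test section for the spectral inequality. Here it is Boutet de Monvel's theorem on Toeplitz operators \cite{B2}.

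In dimension three, Theorem \ref{t:ind} is a test for non-embeddability which depends on $J$ only through a pointwise inequality. In Section \ref{s:ex} we check that it detects all Rossi spheres. It also shows that Rossi's phenomenon, namely the loss of embeddability in a finite cover, is forced in great generality. Following \cite{GL}, call a closed three-manifold {\em enlargeable} if, for a fixed metric and every $\e>0$, some finite cover has a smooth $\e$-Lipschitz map of nonzero degree to $S^3$. Tori and hyperbolic manifolds are examples. Let $\mathcal Y(J)$ denote the CR Yamabe constant.

\begin{cor}\label{c:cover}
An enlargeable closed CR three-manifold with $\mathcal Y(J)>0$ has a finite cover which is not embeddable.
\end{cor}

Finally, Theorem \ref{t:ind} contains the mass inequality of \cite{CMY}.

\begin{cor}\label{c:mass}
Let $M$ be a closed embeddable CR three-manifold with $\mathcal Y(J)>0$. Then the p-mass of its blow-up at any point is non-negative.
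\end{cor}

This statement is known, by \cite{CMY} and \cite{T}. The proof given here stays on the compact manifold, and avoids the weighted theory of the Kohn Laplacian developed for it in \cite{HY}. We do not reprove the characterization of zero mass.

\subsection{Notation and preliminaries}

We follow \cite{Lee}, and sum over repeated indices. Let $T$ be the Reeb field, and let $(\theta,\theta^\alpha,\theta^{\ba})$ be dual to $(T,Z_\alpha,Z_{\ba})$. The structure equations are
$$
d\theta=i\theta^\alpha\wedge\theta^{\ba};\qquad
d\theta^\alpha=\theta^\beta\wedge\omega_\beta^\alpha+A_{\ba\bb}\,\theta\wedge\theta^{\bb},
$$
where the torsion $A_{\alpha\beta}$ is symmetric. The trace $\sigma=\omega_\alpha^\alpha$ satisfies
\begin{equation}\label{eq:curv}
d\sigma=R_{\alpha\bb}\,\theta^\alpha\wedge\theta^{\bb}+W_\alpha\theta^\alpha\wedge\theta-W_{\ba}\theta^{\ba}\wedge\theta;
\qquad W_\alpha=A_{\alpha\beta,\bb},\quad R=R_{\alpha\ba}.
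\end{equation}
Divergences such as $v_{\alpha,\ba}$ and $Tu$ have zero integral against $d\mu$.

For $u$ with values in $\R$ or $\R^k$ we set $\Delta_bu=u_{,\alpha\ba}+u_{,\ba\alpha}$ and $|\nabla_bu|^2=2\sum_\alpha|Z_\alpha u|^2$. With $L_b=-(2+\frac2n)\Delta_b+R$, the curvature of $u^{2/n}\theta$ is $u^{-1-2/n}L_bu$. The condition $\mathcal Y(J)>0$ means that $L_b$ is positive definite. The standard sphere in $\C^{n+1}$ carries the form $\theta=i\db|z|^2$, for which $R=n(n+1)$.

\section{The canonical bundle and an integral formula}

\subsection{Two identities on $M$}

Set $\eta=\theta^1\wedge\dots\wedge\theta^n$ and $\eta_\gamma=Z_\gamma\lrcorner\,\eta$. Then
$$
\theta^\beta\wedge\eta_\gamma=\delta^\beta_\gamma\,\eta;\qquad
d\mu=i^{n^2}\theta\wedge\eta\wedge\ov\eta;\qquad
d\eta=-\sigma\wedge\eta+A_{\bg\bb}\,\theta\wedge\theta^{\bb}\wedge\eta_\gamma .
$$
We write a section of $K$ as $F=\vp\,\theta\wedge\eta$, with $|F|=|\vp|$. Its covariant derivatives are defined by
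$$
d\vp-\vp\sigma=\vp_{,\alpha}\theta^\alpha+\vp_{,\ba}\theta^{\ba}+\vp_{,0}\theta .
$$
Thus $|\db_bF|^2=\sum|\vp_{,\ba}|^2$ and $|\nabla'F|^2=\sum|\vp_{,\alpha}|^2$. Since $dF=\vp_{,\ba}\theta^{\ba}\wedge\theta\wedge\eta$, the section $F$ is CR exactly when it is a closed form. Differentiating once more and using \eqref{eq:curv}, we get
\begin{equation}\label{eq:comm}
\vp_{,\alpha\bb}-\vp_{,\bb\alpha}=i\vp_{,0}\delta_{\alpha\beta}+R_{\alpha\bb}\vp;\qquad
\vp_{,0\alpha}-\vp_{,\alpha0}=A_{\alpha\beta}\vp_{,\bb}-W_\alpha\vp .
\end{equation}
We take the trace of the first relation, multiply by $\ov\vp$ and integrate. This gives
\begin{equation}\label{eq:boch}
\int_M|\db_bF|^2d\mu+n\int_M(-i\vp_{,0}\ov\vp)\,d\mu=\int_M\left(R|F|^2+|\nabla'F|^2\right)d\mu .
\end{equation}
We need an upper bound for the second integral on the left. The next lemma puts it in a form suited to Stokes' theorem.

\begin{lem}\label{l:link}
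Let $b=\vp\eta+\chi^\gamma\theta\wedge\eta_\gamma$ be a smooth $n$-form on $M$, and set $c_\gamma=\vp_{,\bg}-i\chi^\gamma$. Then
\begin{equation}\label{eq:db}
db=c_\gamma\theta^{\bg}\wedge\eta+(\vp_{,0}-\chi^\gamma{}_{,\gamma})\,\theta\wedge\eta
+(\vp A_{\bg\bb}-\chi^\gamma{}_{,\bb})\,\theta\wedge\theta^{\bb}\wedge\eta_\gamma ,
\end{equation}
and
\begin{equation}\label{eq:link}
i^{(n+1)^2}\int_Mb\wedge d\ov b=\int_M\left(-i\vp_{,0}\ov\vp-|\db_bF|^2+|c|^2\right)d\mu .
\end{equation}
\end{lem}

\begin{pf}
Formula \eqref{eq:db} follows from the expression of $d\eta$, from $d\theta\wedge\eta_\gamma=-i\theta^{\bg}\wedge\eta$, and from
$$
d(\chi^\gamma\eta_\gamma)=\chi^\gamma{}_{,\gamma}\,\eta+\chi^\gamma{}_{,\bb}\,\theta^{\bb}\wedge\eta_\gamma\qquad({\rm mod}\ \theta).
$$
Only two products survive in $b\wedge d\ov b$. Using $i^{(n+1)^2}=(-1)^n\,i\cdot i^{n^2}$ we find
$$
i^{(n+1)^2}b\wedge d\ov b=i\left(\vp\,\ov{(\vp_{,0}-\chi^\gamma{}_{,\gamma})}-\chi^\gamma\ov{c_\gamma}\right)d\mu .
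$$
After integrating by parts, the integrand becomes
$$
-i\vp_{,0}\ov\vp+i\vp_{,\bg}\ov{\chi^\gamma}-i\chi^\gamma\ov{\vp_{,\bg}}+|\chi|^2 .
$$
The last three terms add up to $|c|^2-|\db_bF|^2$.
\end{pf}

The condition $c=0$ is the one which defines Rumin's middle degree operator \cite{Ru}. We will not need to impose it, because $|c|^2$ has the favorable sign.

\subsection{Extension to a K\"ahler filling}

Assume now that $M$ is embeddable. By Theorem \ref{t:fill}, it bounds a compact K\"ahler manifold $(X,\varpi)$ of complex dimension $n+1$. Let $\iota:M\to X$ be the inclusion. The boundary orientation is that of $d\mu$. All forms on $X$ will be smooth up to the boundary.

Let $\HH_X\subseteq\HH$ be the $L^2$ closure of the forms $\iota^*h$, with $h$ a holomorphic $(n+1)$-form on $X$. If $b$ is an $(n,0)$-form on $X$, then $\iota^*b$ is as in Lemma \ref{l:link}, and we set
$$
t(b)=\theta\wedge\iota^*b=\vp\,\theta\wedge\eta .
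$$
By a partition of unity, every smooth section of $K$ is of the form $t(b)$. For any $(n+1,0)$-form $h$, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
i^{(n+1)^2}\int_X\left(\partial b\wedge\ov h+(-1)^nb\wedge\ov{\db h}\right)=i\int_M\langle t(b),\iota^*h\rangle\,d\mu .
\end{equation}
The map $b\mapsto\varpi\wedge b$ is an isomorphism from $(n,0)$-forms to $(n+1,1)$-forms, and the Hodge star of $\varpi\wedge b$ is a fixed nonzero multiple of $b$. Therefore \eqref{eq:stokes} shows that
\begin{equation}\label{eq:dom}
\varpi\wedge b\in{\rm Dom}\,\db^*\iff t(b)=0;\qquad\hbox{in this case}\quad\db^*(\varpi\wedge b)=\kappa\,\partial b,
\end{equation}
for a constant $\kappa\neq0$.

\begin{lem}\label{l:ext}
Let $F$ be a smooth section of $K$ orthogonal to $\HH_X$. Then there is an $(n,0)$-form $a$ on $X$ such that
$$
t(a)=F;\qquad\partial a=0;\qquad\varpi\wedge\db a=0 .
$$
\end{lem}

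\begin{pf}
Choose $b_0$ with $t(b_0)=F$. By Theorem \ref{t:kohn} there is an orthogonal decomposition $\partial b_0=h+\db^*\psi$, with $h$ holomorphic. By \eqref{eq:stokes} and the assumption on $F$, the form $\partial b_0$ is orthogonal to $h$. Hence $h=0$. By \eqref{eq:dom} we obtain $\partial b_0=\partial b_1$ for some $b_1$ with $t(b_1)=0$.

Applying Theorem \ref{t:kohn} again, we write
$$
\varpi\wedge(b_0-b_1)=\zeta+\db^*\psi',\qquad\db\zeta=0 .
$$
The form $\db^*\psi'$ is orthogonal to the range of $\db$, so it lies in the kernel of $\db^*$. By \eqref{eq:dom} it equals $\varpi\wedge b_2$, with $t(b_2)=0$ and $\partial b_2=0$.

The form $a=b_0-b_1-b_2$ has the first two properties. Since $\varpi$ is closed, $\varpi\wedge\db a=\db\zeta=0$.
\end{pf}

\subsection{The integral formula}

\begin{pro}\label{p:formula}
Let $F$ and $a$ be as in Lemma \ref{l:ext}, and let $c$ be associated with $b=\iota^*a$ as in Lemma \ref{l:link}. Then
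\begin{equation}\label{eq:formula}
(n+1)\int_M|\db_bF|^2d\mu=\int_M\left(R|F|^2+|\nabla'F|^2+n|c|^2\right)d\mu+n\int_X|\db a|^2dV .
\end{equation}
\end{pro}

\begin{pf}
The form $da=\db a$ is primitive and of type $(n,1)$. The pointwise Hodge-Riemann relations give
$$
i^{(n+1)^2}da\wedge d\ov a=-|\db a|^2dV .
$$
By Stokes' theorem and \eqref{eq:link},
$$
\int_M(-i\vp_{,0}\ov\vp)\,d\mu=\int_M\left(|\db_bF|^2-|c|^2\right)d\mu-\int_X|\db a|^2dV .
$$
Substituting this into \eqref{eq:boch} gives \eqref{eq:formula}.
\end{pf}

For $n=1$ and $F=\theta\wedge d\ov\beta$ this is \eqref{eq:cmy}, with the Paneitz term written as a sum of two squares.

\section{Proof of Theorem \ref{t:main}}\label{s:pf}

Since $\HH_X\subseteq\HH$, inequality \eqref{eq:main} follows from Proposition \ref{p:formula}. Eigenforms of positive eigenvalue are smooth and orthogonal to $\HH$, which gives (a).

\subsection{The equations in the case of equality}

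\begin{lem}\label{l:eq}
Let $F$ be smooth and orthogonal to $\HH_X$, and suppose that
$$
(n+1)\int_M|\db_bF|^2d\mu=\int_MR|F|^2d\mu .
$$
Then, with $\lambda=R/(n+1)$,
\begin{equation}\label{eq:sys}
\vp_{,\alpha}=0;\qquad\vp_{,\ba\bb}=iA_{\ba\bb}\vp;\qquad\vp_{,0}=i\lambda\vp;\qquad
\vp_{,\bb\alpha}=(\lambda\delta_{\alpha\beta}-R_{\alpha\bb})\vp .
\end{equation}
In particular $\vp_{,\ba\alpha}=-\lambda\vp$.
\end{lem}

\begin{pf}
By \eqref{eq:formula} we have $\vp_{,\alpha}=0$ and $da=0$. All three coefficients in \eqref{eq:db} therefore vanish. The first gives $\chi^\gamma=-i\vp_{,\bg}$. The third then gives the second equation in \eqref{eq:sys}, and the second gives $\vp_{,\bg\gamma}=i\vp_{,0}$. The trace of the first relation in \eqref{eq:comm} now reads $-i\vp_{,0}=in\vp_{,0}+R\vp$, which is the third equation. The same relation without the trace gives the fourth.
\end{pf}

\subsection{Conclusion of the proof}

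Let $F\not\equiv0$ be an eigenform with eigenvalue $\min R/(n+1)$. By \eqref{eq:main} we have $(R-\min R)|F|^2\equiv0$, and Lemma \ref{l:eq} applies.

We first check that $\{F\neq0\}$ is dense. Near any point of $M$, let $\psi\,\theta\wedge\eta$ be the restriction of a local holomorphic volume form. Then $\psi$ has no zeros, and $\ov\vp\psi$ is a CR function because $\vp_{,\alpha}=0$. Such a function extends holomorphically to one side of $M$, so it has the unique continuation property. As $M$ is connected, the density follows. Hence $R$ and $\lambda$ are constant.

The second relation in \eqref{eq:comm} now becomes
$$
A_{\alpha\beta}\vp_{,\bb}=W_\alpha\vp .
$$
We differentiate along $Z_{\ba}$ and sum over $\alpha$. The two terms $W_\alpha\vp_{,\ba}$ cancel, and \eqref{eq:sys} leaves
$$
i|A|^2\vp=W_{\alpha,\ba}\,\vp .
$$
By density, $i|A|^2=W_{\alpha,\ba}$ on $M$. Integrating, we obtain $A\equiv0$.

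Suppose finally that $n=1$, and normalize $R=2$. By \cite{Ta}, $M=S^3/\Gamma$ with $\Gamma\subset U(2)$ acting freely. On $S^3$ take $\theta^1=w\,dz-z\,dw$, so that $\sigma=-2i\theta$. For the lift of $F$, the equations \eqref{eq:sys} say that $\ov\vp$ is a CR function with $T\ov\vp=i\ov\vp$. So $\ov\vp$ is linear. Since
$$
\theta\wedge dz=\ov w\,\theta\wedge\theta^1;\qquad\theta\wedge dw=-\ov z\,\theta\wedge\theta^1,
$$
the lift equals $\theta\wedge d\ell$ for a unique linear function $\ell\neq0$. This function is $\Gamma$-invariant, so $\Gamma$ fixes a point of $S^3$ and is trivial. This concludes the proof.

\section{Some examples}\label{s:ex}

We show that the constant in Theorem \ref{t:main} is sharp, that $K$ cannot be replaced by the trivial bundle, and that Theorem \ref{t:ind} fails without embeddability.

\subsection{The standard sphere}

Let $\zeta_0$ be the restriction of $dz_1\wedge\dots\wedge dz_{n+1}$ to $S^{2n+1}$. It is a CR section of unit length, so $F=\ov z_1\zeta_0$ is orthogonal to $\HH$. We have $|F|^2=|z_1|^2$ and $|\db_bF|^2=1-|z_1|^2$, with averages $\frac1{n+1}$ and $\frac n{n+1}$. The Rayleigh quotient of $F$ is thus $n=R/(n+1)$.

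\subsection{Circle bundles}\label{ss:circle}

Let $V=\C P^1\times B$, where $\C P^1$ has $R_{1\ov1}=2$ and $B$ is a closed K\"ahler manifold of dimension $n-1\ge1$. Let $L$ be a line bundle whose curvature is the K\"ahler form of $V$. The unit circle bundle $M$ of $L^{-1}$ is pseudohermitian, with $R=2+R_B$.

If $B$ is a flat torus, then $R=2$. Eigenfunctions of $\db^*\db$ on $B$ lift to eigenfunctions of $\db_b^*\db_b$ on $M$. Replacing $B$ by large covers, we obtain arbitrarily small positive eigenvalues. So for $n\ge2$ the scalar curvature gives no lower bound on functions.

If instead $B$ is K\"ahler-Einstein with $R_{\alpha\bb}=\delta_{\alpha\beta}$, take $L=\mathcal O(1)\boxtimes K_B^{-1}$. Then $R=n+1$. Sections of $K$ with $\mathcal L_TF=iF$ correspond to sections of $K_V\otimes L$, which is the pull-back of $\mathcal O(-1)$ from $\C P^1$. By the case of $S^3$, the operator $\db^*\db$ has the eigenvalue $1$ on this bundle. Hence all these manifolds realize equality in Theorem \ref{t:main}.

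\subsection{The Rossi spheres}

On $S^3$, let $Z_1=\ov w\partial_z-\ov z\partial_w$. For $0<s<1$, Rossi's structure \cite{Ro} is spanned by $Z=(Z_1+sZ_{\ov1})/\sqrt{1-s^2}$. From $d\theta^1=2i\theta\wedge\theta^1$ one finds, for the standard contact form,
$$
\sigma=-2i\,\frac{1+s^2}{1-s^2}\,\theta;\qquad R=2\,\frac{1+s^2}{1-s^2}.
$$
The following map has $I(U)=\pm1$:
$$
U=\begin{pmatrix}\ov z&-w\\ \ov w&z\end{pmatrix};\qquad
\ov ZU=\frac1{\sqrt{1-s^2}}\begin{pmatrix}w&s\ov z\\-z&s\ov w\end{pmatrix}.
$$
The columns of $\ov ZU$ are orthogonal, so $2|\db_bU|^2=2/(1-s^2)<R$. By Theorem \ref{t:ind}, neither this structure nor any structure sufficiently $C^2$-close to it is embeddable.

\subsection{Three-dimensional tori}

On $(\R/\ell\Z)^2\times\R/2\pi k\Z$, with coordinates $(x,y,\tau)$, let
$$
\theta=\cos\tau\,dx+\sin\tau\,dy;\qquad\sqrt2\,\theta^1=d\tau+i(\cos\tau\,dy-\sin\tau\,dx).
$$
Then $d\theta^1=\frac i2\theta\wedge(\theta^1+\theta^{\ov1})$, so $R=\frac12$. Let $E(x,y)$ be the orthogonal projection of $\C^2$ onto a line bundle of degree one, with $|\nabla E|\le C/\ell$. The map $U=1-E+e^{i\tau/k}E$ satisfies
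$$
I(U)=\pm1;\qquad2|\db_bU|^2\le(1/k+C/\ell)^2 .
$$
So these structures are not embeddable for $k\ge2$ and $\ell$ large, in agreement with Eliashberg's theorem \cite{E}. Letting $k,\ell\to\infty$, we see that without embeddability Theorem \ref{t:ind} fails with any constant.

\section{Proof of Theorem \ref{t:ind} and of its corollaries}

\subsection{A test section from the index theorem}

Assume that $R\ge(n+1)|\db_bU|^2$ everywhere. We must prove (b).

Since $Z_{\ba}U^{-1}=-U^{-1}(Z_{\ba}U)U^{-1}$, we have $|\db_bU^{-1}|=|\db_bU|$. Also $I(U^{-1})=-I(U)$. By Theorem \ref{t:bdm} we may thus assume that the Toeplitz operator of $U$ has positive index. There is then a smooth $f\in\HH_X\otimes\C^N$, $f\not\equiv0$, such that all components of $F=Uf$ are orthogonal to $\HH_X$. As $f$ is CR, we have $\db_bF=(\db_bU)f$, and so
\begin{equation}\label{eq:chain}
(n+1)|\db_bF|^2\le(n+1)|\db_bU|^2|F|^2\le R|F|^2 .
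\end{equation}
We sum \eqref{eq:formula} over the components of $F$. It follows that both inequalities in \eqref{eq:chain} are equalities, and that Lemma \ref{l:eq} applies to each component. Hence the $\C^N$-valued coefficient $\vp$ of $F$ satisfies \eqref{eq:sys}.

For $u=|\vp|^2$ we find
$$
u_{,\ba}=\langle\vp_{,\ba},\vp\rangle;\qquad u_{,\ba\alpha}=-\lambda u+|\db_bF|^2=0 .
$$
Multiplying by $u$ and integrating gives $u_{,\ba}=0$. Since $u$ is real and $\xi$ is bracket generating, $u$ is constant, and we normalize $u=1$. In particular $R=(n+1)|\db_bU|^2$ everywhere.

We now differentiate $\langle\vp_{,\bb},\vp\rangle=0$ along $Z_{\ba}$ and along $Z_\alpha$. By \eqref{eq:sys} this gives
$$
A_{\ba\bb}=0;\qquad R_{\alpha\bb}=\lambda\delta_{\alpha\beta}+\langle\vp_{,\bb},\vp_{,\ba}\rangle .
$$
The second relation in \eqref{eq:comm} becomes $\lambda_{,\alpha}\vp=0$, so $\lambda=|\db_bU|^2$ is constant. If it were zero, both $U$ and $U^*$ would be CR. Then $U$ would be constant, against $I(U)\ne0$. So $\lambda>0$ and the Ricci tensor is positive. Moreover
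$$
R_{\alpha\bb,\bg}=\langle\vp_{,\bb\bg},\vp_{,\ba}\rangle+\langle\vp_{,\bb},\vp_{,\ba\gamma}\rangle=0,
$$
because $\vp_{,\bb\bg}=0$ and $\vp_{,\ba\gamma}$ is a multiple of $\vp$. By conjugation also $R_{\alpha\bb,\gamma}=0$. Finally $\Box_KF=\lambda F$, so for $n=1$ Theorem \ref{t:main}(b) applies. This proves Theorem \ref{t:ind}.

\subsection{Maps into spheres}

\begin{lem}\label{l:deg}
Suppose $M$ is embeddable and $\Phi:M\to S^{2n+1}\subset\R^{2n+2}$ is a smooth map of nonzero degree. Then the first eigenvalue of $L_b-(n+1)|\nabla_b\Phi|^2$ is non-positive.
\end{lem}

\begin{pf}
Let $\gamma$ be Clifford multiplication on the spinors $S^+\oplus S^-$ of $\R^{2n+2}$, extended complex linearly and normalized so that
$$
\gamma(v)^*=\gamma(\ov v);\qquad\gamma(v)\gamma(\ov v)+\gamma(\ov v)\gamma(v)=2|v|^2 .
$$
Then $\|\gamma(v)\|^2\le2|v|^2$. Hence the unitary map $U=\gamma(\Phi):S^+\to S^-$ satisfies $|\db_bU|^2\le|\nabla_b\Phi|^2$. Since $\gamma$ generates $K^1(S^{2n+1})$, see \cite{ABS}, we have $I(U)=\pm\deg\Phi$.

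Suppose the first eigenvalue is positive, with eigenfunction $\psi>0$. For the contact form $\psi^{2/n}\theta$ we then have $R>(n+1)|\nabla_b\Phi|^2$ everywhere. This contradicts Theorem \ref{t:ind}.
\end{pf}

The identity of the standard sphere has $|\nabla_b\Phi|^2=n$, so case (b) of Theorem \ref{t:ind} occurs for every $n$.

To prove Corollary \ref{c:cover}, choose $\theta$ with $R>0$. Some finite cover has a map $\Phi$ of nonzero degree with $2|\nabla_b\Phi|^2<\min R$. By Lemma \ref{l:deg}, this cover is not embeddable.

\subsection{Proof of Corollary \ref{c:mass}}

We use the following local facts from Sections 2, 5.1 and 6.2 of \cite{CMY}. Near $p\in M$ there are a contact form and CR normal coordinates $(z,t)$ such that, with $\rho^4=|z|^4+t^2$ and $Z=(\partial_z+i\ov z\partial_t)/\sqrt2$,
$$
Z_1=(1+O(\rho^4))Z+O(\rho^4)\ov Z+O(\rho^5)\partial_t;\qquad\omega_1^1(Z_1)=O(\rho^3);\qquad R=O(\rho^2).
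$$
These expansions can be differentiated. Let $L_0=-4(Z\ov Z+\ov ZZ)$. Then $L_b-L_0$ is a sum of left invariant operators of homogeneous order $k\le4$, with coefficients $O(\rho^{k+2})$. A positive multiple of the Green's function of $L_b$ has the form
$$
G=\rho^{-2}+g,\qquad g=g(p)+O(\rho),
$$
where $g$ has two horizontal derivatives in every $L^q$, $q<\infty$. The p-mass is a positive multiple of $g(p)$.

Suppose that $g(p)<0$. We will contradict Lemma \ref{l:deg}. For $\e>0$ set $r=\rho+\e$ and
$$
D=\e^2+|z|^2-it;\qquad B=\frac\e{|D|};\qquad\Phi_\e=\left(\frac{2\e z}D,\ \frac{2\e^2}D-1\right)\in S^3 .
$$
The function $B$ is comparable to $\e r^{-2}$ and solves $L_0B=4B^3$. The map $\Phi_\e$ is a Cayley transform. Viewing it as $\R^4$-valued, one computes $|Z\Phi_\e|=B$ and $|\partial_t\Phi_\e|\le C\e r^{-3}$.

Let $\chi$ be a cutoff function equal to $1$ for $\rho\le\delta$ and to $0$ for $\rho\ge2\delta$. For $\e\ll\delta$, let $\Phi:M\to S^3$ be the normalization of $\chi\Phi_\e+(1-\chi)(0,-1)$. The value $(0,1)$ is regular and is attained only at $p$, so $\deg\Phi=\pm1$. The potential $V=2|\nabla_b\Phi|^2$ satisfies
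$$
V=4B^2(1+O(\rho^4))\quad\hbox{on }\{\rho\le\delta\};\qquad V\le C_\delta\e^2\quad\hbox{elsewhere}.
$$
With $w=L_b^{-1}1>0$ and a constant $\Lambda>0$, define
$$
u=\chi\,(B-\e\rho^{-2})+\e G+\Lambda\e^3w .
$$
On $\{\rho\le\delta\}$ we have $u=B+\e g+\Lambda\e^3w$. So $u$ has the same regularity as $g$, and it is positive on $M$ when $\delta$, and then $\e$, are small.

The derivatives of homogeneous order $k$ of $B-\e\rho^{-2}$ are $O(\e^3r^{-2}\rho^{-2-k})$. Since $L_bG=0$ and $L_0\rho^{-2}=0$ away from $p$, on $\{0<\rho\le\delta\}$ we get
\begin{align*}
L_bu&=4B^3+O(\e^3r^{-2})+\Lambda\e^3;\\
Vu&=4B^3+O(\e^3r^{-2})+4\e B^2\left(g(p)+O(\delta)+O(\Lambda\e^2)\right).
\end{align*}
The constants here do not depend on $\delta$, $\Lambda$ or $\e$. If $\delta$ and $\Lambda\e^2$ are small, it follows that
$$
L_bu-Vu\ge\e^3r^{-4}\left(C^{-1}|g(p)|-Cr^2\right)>0\qquad\hbox{on }\{0<\rho\le\delta\}.
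$$
Fix such a $\delta$. On the rest of $M$, as long as $\Lambda\e^2\le1$, we have $L_bu-Vu\ge(\Lambda-C_\delta)\e^3$. We choose $\Lambda>C_\delta$, and then $\e$ small.

Thus $u>0$ and $(L_b-V)u>0$ almost everywhere. Integrating against the first eigenfunction of $L_b-V$ shows that the first eigenvalue is positive. This contradicts Lemma \ref{l:deg}, and so $g(p)\ge0$.

\section{Appendix: useful facts on strictly pseudoconvex manifolds}

We state the three results from complex analysis used above.

\begin{thm}\label{t:fill} {\rm(\cite{Lem}, Theorem 8.1)}
A closed, connected, embeddable, strictly pseudoconvex CR manifold bounds a strictly pseudoconvex domain in a smooth projective variety. In particular the closure $X$ of this domain is K\"ahler.
\end{thm}

\begin{thm}\label{t:kohn} {\rm(Kohn, see \cite{FK}, Chapter III)}
Let $X$ be as above, and $q\in\{0,1\}$. Every $(n+1,q)$-form smooth up to the boundary is an orthogonal sum $\zeta+\db^*\psi$, where $\db\zeta=0$, $\psi\in{\rm Dom}\,\db^*$, and both $\zeta$ and $\psi$ are smooth up to the boundary.
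\end{thm}

\begin{thm}\label{t:bdm} {\rm(\cite{B2})}
Let $\Pi$ be the orthogonal projection onto $\HH_X\otimes\C^N$, and let $U:M\to U(N)$ be smooth. The Toeplitz operator $f\mapsto\Pi(Uf)$ is Fredholm on $\HH_X\otimes\C^N$, and its kernel consists of smooth sections. Its index equals $I(U)$, up to a sign depending only on conventions.
\end{thm}

\begin{thebibliography}{99}\small

\bibitem{ABS} M.~F.~Atiyah, R.~Bott, A.~Shapiro, Clifford modules, Topology 3 (1964), suppl.~1.

\bibitem{B1} L.~Boutet de Monvel, Int\'egration des \'equations de Cauchy-Riemann induites formelles, S\'eminaire Goulaouic-Lions-Schwartz 1974--1975.

\bibitem{B2} L.~Boutet de Monvel, On the index of Toeplitz operators of several complex variables, Invent. Math. 50 (1979).

\bibitem{CY} J.~S.~Case, P.~Yang, The Lichnerowicz-Obata theorem for the Kohn Laplacian in three dimensions, arXiv:2006.05950.

\bibitem{CCY} S.~Chanillo, H.-L.~Chiu, P.~Yang, Embeddability for 3-dimensional Cauchy-Riemann manifolds and CR Yamabe invariants, Duke Math. J. 161 (2012).

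\bibitem{CC} J.-H.~Cheng, H.-L.~Chiu, Positive mass theorem and the CR Yamabe equation on 5-dimensional contact spin manifolds, Adv. Math. 404 (2022).

\bibitem{CCK} J.-H.~Cheng, H.-L.~Chiu, W.-T.~Kao, A Reilly-type inequality for CR Dirac operators on CR manifolds and applications, arXiv:2609.29077.

\bibitem{CMY} J.-H.~Cheng, A.~Malchiodi, P.~Yang, A positive mass theorem in three dimensional Cauchy-Riemann geometry, Adv. Math. 308 (2017). Section numbers refer to the arXiv version.

\bibitem{E} Y.~Eliashberg, Unique holomorphically fillable contact structure on the 3-torus, Int. Math. Res. Not. (1996).

\bibitem{FK} G.~B.~Folland, J.~J.~Kohn, The Neumann problem for the Cauchy-Riemann complex, Ann. of Math. Studies 75, 1972.

\bibitem{F} T.~Friedrich, Der erste Eigenwert des Dirac-Operators einer kompakten Riemannschen Mannigfaltigkeit nichtnegativer Skalarkr\"ummung, Math. Nachr. 97 (1980).

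\bibitem{G} M.~Gromov, Positive curvature, macroscopic dimension, spectral gaps and higher signatures, Progr. Math. 132, 1996.

\bibitem{GL} M.~Gromov, H.~B.~Lawson, Spin and scalar curvature in the presence of a fundamental group I, Ann. of Math. 111 (1980).

\bibitem{HL} G.~Habib, F.~Leitner, Eigenvalue estimates of the Kohn-Dirac operator on CR manifolds, arXiv:2503.22450.

\bibitem{HY} C.-Y.~Hsiao, P.-L.~Yung, Solving the Kohn Laplacian on asymptotically flat CR manifolds of dimension 3, Adv. Math. 281 (2015).

\bibitem{Lee} J.~M.~Lee, Pseudo-Einstein structures on CR manifolds, Amer. J. Math. 110 (1988).

\bibitem{Lem} L.~Lempert, Algebraic approximations in analytic geometry, Invent. Math. 121 (1995).

\bibitem{LSW} S.-Y.~Li, D.~N.~Son, X.~Wang, A new characterization of the CR sphere and the sharp eigenvalue estimate for the Kohn Laplacian, Adv. Math. 281 (2015).

\bibitem{Li} A.~Lichnerowicz, Spineurs harmoniques, C. R. Acad. Sci. Paris 257 (1963).

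\bibitem{Ll} M.~Llarull, Sharp estimates and the Dirac operator, Math. Ann. 310 (1998).

\bibitem{Ro} H.~Rossi, Attaching analytic spaces to an analytic space along a pseudoconcave boundary, Proc. Conf. Complex Analysis (Minneapolis 1964), Springer, 1965.

\bibitem{Ru} M.~Rumin, Formes diff\'erentielles sur les vari\'et\'es de contact, J. Differential Geom. 39 (1994).

\bibitem{T} Y.~Takeuchi, Nonnegativity of the CR Paneitz operator for embeddable CR manifolds, Duke Math. J. 169 (2020).

\bibitem{Ta} S.~Tanno, Sasakian manifolds with constant $\phi$-holomorphic sectional curvature, T\^ohoku Math. J. 21 (1969).

\bibitem{VW} C.~Vafa, E.~Witten, Eigenvalue inequalities for fermions in gauge theories, Comm. Math. Phys. 95 (1984).

\bibitem{W} E.~Witten, A new proof of the positive energy theorem, Comm. Math. Phys. 80 (1981).

\end{thebibliography}

\end{document}
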